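# Removing Test-and-Set from the Binary-Forking Model with Constant Overhead

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper we show that the test-and-set instruction adds no asymptotic power to the randomized binary-forking model. Every program that uses it can be simulated with only forks, reads, writes and coin tosses. The simulation never errs. If the simulated computation has work $W$ and span $S$, then with probability at least $1-2^{-\lambda}$ the simulation has work $O(W+\lambda)$ and span $O(S+\lambda)$. These bounds hold against a fully adaptive scheduler and for any amount of contention.

Blelloch, Fineman, Gu and Sun asked whether their optimal algorithms can be matched without test-and-set. Our theorem answers this with a single transformation, which applies to any program in the model. No constant-time implementation of one test-and-set from reads and writes is known, and we do not give one. Instead we amortize the cost along each path of the computation, by steering expensive operations to the threads that have spent the least.

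## 1 Introduction

This paper studies the role of atomic instructions in the binary-forking model of Blelloch, Fineman, Gu and Sun [6]. In that model asynchronous threads share a memory, and a thread can fork one child at a time. An algorithm is charged for its work, the number of instructions it executes, and for its span, the depth of its tree of instructions. Besides reads and writes the model has one atomic instruction, test-and-set (TS).

TS lets threads synchronize without a barrier. A barrier among $n$ threads costs $\Theta(\log n)$ span, so an algorithm with $\log n$ rounds of barriers has span $\Theta(\log^2 n)$. Using TS, the authors of [6] obtained optimal work and $O(\log n)$ span for list and tree contraction, sorting, semisorting and random permutation. They observed that TS appears to strengthen the fork-join model, and asked whether their bounds can be reached without it. Later work removed TS from particular algorithms, sometimes at extra cost [2], and proved a separation between the atomic model and one in which only forks and joins synchronize [12].

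A natural approach is to implement each TS by a randomized protocol. For two threads, Tromp and Vitányi [17] do this in constant expected time. That suffices when only two threads compete for each flag. In general, however, any number of threads can compete, as when many threads reach the same vertex of a graph and one must claim it. For $k$ competitors and an adaptive scheduler, the published protocols take $O(\log k)$ steps [1, 4, 9]. Substituting them can multiply the span by $\log n$, which is the very factor that TS was meant to save.

We show that no such loss is necessary.

**Theorem 1.1 (Main Theorem).** *There is a constant $c$ with the following property. Every binary-forking program $P$, possibly using TS and joins, can be transformed into a randomized program $P'$ that uses neither, such that for every input and every adaptive scheduler:*

1. *Every run of $P'$ simulates a run of $P$.*
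2. *For every $\lambda\ge1$, with probability at least $1-2^{-\lambda}$, the work of $P'$ is at all times at most $c(W+\lambda)$ and its span is at most $c(S+\lambda)$. Here $W$ and $S$ are the work and span of the run simulated so far.*

Taking $\lambda=O(\log n)$ gives constant overhead with high probability (whp) whenever the span is at least $\log n$. The tail bound also shows that expected work is preserved up to a constant factor. Table 1 lists consequences.

| Problem | Work | Span |
|---|---|---|
| Any deterministic program with work $W$ and span $S\ge\log n$ | $O(W)^*$ | $O(S)^*$ |
| List contraction and list ranking | $O(n)^\dagger$ | $O(\log n)^*$ |
| Tree contraction | $O(n)^\dagger$ | $O(\log n)^*$ |
| Random permutation | $O(n)^\dagger$ | $O(\log n)^*$ |
| Semisorting | $O(n)^\dagger$ | $O(\log n)^*$ |
| Sorting | $O(n\log n)^\dagger$ | $O(\log n)^*$ |
| Fast Fourier transform | $O(n\log n)^*$ | $O(\log n)^*$ |

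*Table 1: Bounds without atomic instructions (Section 6). $*$: whp. $\dagger$: in expectation. The sorting bound was already known [2].*

Most of the proof is deterministic. We call a one-use TS shared by two threads a *duel*, and first show the following.

**Theorem 1.2.** *Every binary-forking program can be simulated with forks, reads, writes and duels, using no additional randomness. If each call to a duel counts as one instruction, then in every run the work and span increase by at most a constant factor.*

Two ideas lead to this theorem. The first is a constant-time procedure that eliminates at least half of an unknown set of competitors, but never all of them (Section 3). It makes the total cost of an election linear in the number of competitors, which bounds the work.

The second idea bounds the span (Section 4). Each thread carries an integer *credit*, which it earns at a constant rate and spends on elections. The elections are arranged so that poor threads leave early. A thread pays a lot only if many competitors are as poor as it is, or if some competitor is much poorer. We show that the credits always satisfy Kraft's inequality, so none is ever negative. One election can thus be expensive for a thread, but a long sequence of them cannot. Section 5 then replaces the duels by reads, writes and coin tosses.

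The simulation relies on races between reads and writes, under the sequentially consistent memory of [6]. It touches $O(W)$ auxiliary cells, spread over a polynomially large address space. It does not cover compare-and-swap or fetch-and-add, whose callers learn more than one bit. Whether those can be removed with constant overhead remains open.

### 1.1 Related Work

Ahmad et al. [2] studied the binary-forking model without atomics. They obtained optimal randomized sorting using concurrent writes. For the FFT they obtained $O(\log n\log\log\log n)$ span, with more than $n\log n$ work. For list ranking, the linear-work algorithms that precede [6] proceed in rounds and have span $\Omega(\log^2 n)$.

Goodrich, Jacob and Sitchinava [12] proved that the FFT circuit needs span $\Omega(\log n\log\log n)$ when only forks and joins order the memory accesses, whereas $O(\log n)$ suffices with atomics. Theorem 1.1 shows that this gap closes once races and coins are allowed.

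Implementing TS from reads and writes is a classical problem in distributed computing. No deterministic wait-free implementation exists, even for two threads [13]. Against an adaptive scheduler, the tournament of Afek et al. [1] takes $O(\log n)$ expected steps for $n$ possible callers. The algorithm of Alistarh et al. [4] takes $O(\log k)$ for $k$ actual callers. Faster algorithms are known against weaker schedulers [3, 9], and Alistarh and Ellen [5] recently gave an obstruction-free implementation in which a caller running alone takes constant time. Golab, Hendler and Woelfel [10] elect a leader with a constant number of remote memory references. Their threads wait for each other, which bounded span does not permit.

We reuse several ideas from this literature:

- Our election has the overall form used by Giakkoupis and Woelfel [9]: a chain of elimination steps and splitters [15, 16], with two-thread contests on the way back.
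- Eliminating a constant fraction of the competitors appears in [10] with waiting, and in [8] with obstruction-free progress.
- Placing a flag in front of an election to obtain a linearizable TS is standard [1, 9].
- Our duel is a variant of the protocol in [17].
- The credit argument resembles the Huffman-style weighting that Hoover, Klawe and Pippenger [14] use to bound fan-out in a fixed circuit.

To our knowledge, the wait-free halving step, the amortization of elections along paths, and the resulting simulation are new.

## 2 Models and Simulations

**The binary-forking model.** We follow [6]. A thread is a random-access machine with a constant number of registers and access to a shared memory. It can read, write, fork a copy of itself, allocate memory, toss a fair coin, and end. The instruction $\mathrm{TS}(x)$ returns 1 if location $x$ is nonzero. Otherwise it sets $x$ to 1 and returns 0, in the same atomic step.

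A computation starts with one thread and finishes when all threads have ended. A *run* is a finite prefix of a computation. Its instructions form a tree that branches at the forks. The *work* of the run is the size of this tree, and the *span* is its depth. The *path* of a thread goes from the root to the thread's latest instruction.

The *scheduler* chooses which thread moves next. It is adaptive: it sees the entire history, including all coins tossed so far.

**Memory.** Words have $O(\log n)$ bits, enough to hold any address and the work. The simulation may use words that are wider by a constant factor, so a tuple of $O(1)$ words can serve as a value or as an address. We obtain a *new name* by allocating one cell. We assume only that names are nonzero and distinct, and we never free memory.

Memory outside the input is initially zero. If the auxiliary memory instead starts with arbitrary contents, one can draw a random tag of $O(\log n)$ bits, store it with every auxiliary write, and treat untagged cells as zero. This adds a polynomially small probability of error.

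**Joining.** A join can be implemented with TS at constant cost [6], so we assume that $P$ has no joins.

Conversely, a program without joins becomes a properly nested fork-join program if each thread joins its children just before it ends. A path in the resulting DAG descends the original tree and then passes at most one join for each fork on its descent. Work and span therefore change by a constant factor, and our bounds also hold in the binary fork-join model without TS.

**Duels.** A *duel* is an object with two ports, 0 and 1, each of which may be called at most once. A call returns *win* or *lose*. Calls may overlap in time, and we require only the following:

- The two calls do not both win, and they do not both lose.
- A call loses only if the other port has been called.

So if a duel has been called and all its calls have returned, it has exactly one winner.

**Simulations.** Our simulation keeps one thread for each thread of $P$ and replaces each memory instruction by a procedure. At any moment some instructions of $P$ have *started*, and some of these have *finished*. A run of the simulation *simulates* a run of $P$ if:

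- The run of $P$ consists of exactly the started instructions, with the same coins and allocated addresses.
- Every finished instruction returns the same value in both runs.
- An instruction that finished before another one started comes earlier in the run of $P$.

## 3 Leader Election

In leader election an unknown set of threads call a procedure with distinct nonzero keys, and exactly one must win. In this section we give a deterministic election from duels. Its total cost is linear in the number of callers, and callers with small keys leave early.

The election is shown in Algorithm 1. It consists of *nodes* $1,2,3,\dots$, and nodes $2r-1$ and $2r$ form *round* $r$. We identify a caller with its key. A caller that enters a node leaves it in one of three ways: it *stops*, *quits*, or *advances* to the next node.

**Algorithm 1: Elect**

```
Elect(p):
 1  for i = 1, 2, 3, ...
 2      X[i] ← p
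 3      q ← Y[i]
 4      if q = 0 then { Y[i] ← p;  q ← X[i] }
 5      if q = p then return Climb(i)                  // p stops
 6      if i is odd then go ← Halve(i, p, q) else go ← (q < p)
 7      if not go then return lose                     // p quits

Halve(i, p, q):
 8  M[i,q] ← p
 9  c ← M[i,p]
10  if c = 0 then return false
11  for x in {p, c}, in increasing order
12      call duel D[i,x], on port 0 if x = p and on port 1 otherwise
13      if the call loses then return false
14  return true

Climb(i):
15  if port 0 of duel G[i] loses then return lose
16  for j = i−1 down to 1
17      if port 1 of duel G[j] loses then return lose
18  return win
```

Lines 2–5 are Lamport's splitter [15], with keys stored in both cells. A caller $p$ that does not stop therefore obtains the key $q\ne p$ of another caller that entered the node. We call $q$ the *parent* of $p$ at this node and write $q=\pi(p)$.

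At an even node, $p$ advances exactly when its parent has a smaller key. At an odd node, $p$ writes its key into its parent's mailbox and then reads its own mailbox. If that is empty, $p$ quits. Otherwise it has found a *child* $c=c(p)$ with $\pi(c)=p$. To advance, $p$ must win its own duel $D[i,p]$ and also its child's duel $D[i,c]$. As in Dijkstra's resource ordering [7], playing the two in key order prevents a cycle of losses.

**Lemma 3.1.** *In every run, each node $i$ has the following properties.*

1. *At most one caller stops, and no port of a duel $D[i,x]$ is called twice.*
2. *If some callers have entered the node and all of them have left it, then at least one stopped or advanced.*
3. *If $i$ is odd, at most half of the callers that have entered advance.*

*Proof.* (1) Suppose that $p$ and $p'$ both stop, and that $p$ writes $X[i]$ first. Since $p$ reads its own key back from $X[i]$, that read precedes the write by $p'$. So $p$ writes $Y[i]$ before $p'$ reads it, and $p'$ cannot stop. This is a contradiction. Port 0 of $D[i,x]$ is called only by $x$, and port 1 only by $\pi(x)$, each at most once.

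(2) Let $A$ be the set of callers that entered, and suppose none stopped. Then $\pi$ maps $A$ to $A$ with no fixed point. If $i$ is even, the largest key in $A$ advances.

If $i$ is odd, take a cycle of $\pi$, and let $p$ be its last member to execute Line 8. The predecessor of $p$ on the cycle has already written to $M[i,p]$. So $p$ finds a child and calls a duel.

Now let $x$ be the largest key for which $D[i,x]$ is called. All calls have returned, so this duel has a winner. If it were the winner's first duel, the winner would next call one with a larger key. It is therefore the winner's second duel, and the winner advances.

(3) If $p$ advances, it has won $D[i,c(p)]$ on port 1. Then $c(p)$ does not win its own duel, so it does not advance. The map $p\mapsto c(p)$ is injective because $\pi(c(p))=p$. Hence at least as many callers fail to advance as advance. ∎

**Lemma 3.2.** *Consider any run of Algorithm 1 with $k$ callers so far.*

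1. *At most one caller wins. If $k\ge1$ and all callers have returned, exactly one wins.*
2. *At most $k/2^{r-1}$ callers enter round $r$.*
3. *The caller with the $j$-th smallest key enters at most $j$ rounds.*
4. *A caller that has entered $r$ rounds has executed $O(r)$ instructions, counting a call to a duel as one.*

*Proof.* (1) Port 0 of $G[i]$ is called only by the caller that stops at node $i$. Port 1 is called only by a winner of $G[i+1]$. By induction downward from the last node entered, each port is called at most once and each $G[i]$ has at most one winner. A caller wins the election exactly when it wins $G[1]$.

Suppose all callers have returned, and let $i$ be the last node entered. Nobody advanced from it, so by Lemma 3.1(2) somebody stopped there. Thus $G[i]$ is called and has a winner. That winner calls $G[i-1]$, which then has a winner, and so on down to $G[1]$.

(2) Apply Lemma 3.1(3) in each earlier round.

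(3) We show by induction that a caller entering round $r$ is larger than at least $r-1$ other callers. This is trivial for $r=1$. If $p$ enters round $r+1$, its parent $q$ at node $2r$ satisfies $q<p$. Since $q$ entered round $r$, it is larger than $r-1$ callers, so $p$ is larger than $r$.

(4) Each node takes $O(1)$ instructions, and the climb calls at most $2r$ duels. ∎

## 4 Test-and-Set

We now prove Theorem 1.2. Two problems remain. A location of $P$ can be read, written and tested in any order, whereas an election can be used only once. More seriously, a thread might reach a late round in every election it enters. Algorithm 2 handles the first problem with versions and the second with credits.

**Versions.** We represent location $x$ by a cell $L[x]$ holding a pair $(v,a)$, where $v$ is a value and $a$ is a name. Initially $v$ is the initial value of $x$ and $a=0$. Every write installs a new name, so the pair $(x,a)$ identifies a *version* of $x$. Each version has its own flag $C[x,a]$ and its own elections. A version with value 0 stands for the value 1 once its flag is set. A TS that finds the flag unset is an *entrant* of the version.

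**Credits.** Each thread keeps an integer credit $\kappa$ in a register, initially 0. An entrant first competes only against entrants with the same credit, in the election $E[x,a,\kappa]$. The winners of these elections have distinct credits, and they compete in a final election $F[x,a]$. Keys are ordered lexicographically, so poorer threads have smaller keys.

**Algorithm 2: Simulating the instructions of $P$**

```
Fork:         κ ← κ + 1;  fork                // both threads keep the new κ

Write(x, v):  L[x] ← (v, new name)

Read(x):      (v, a) ← L[x]
              if v ≠ 0 then return v else return C[x,a]

TS(x):        (v, a) ← L[x]
              if v ≠ 0 or C[x,a] = 1 then return 1
              C[x,a] ← 1
              p ← (κ, new name)
              result ← Elect(p) in E[x,a,κ]                       // r rounds
              if result = win then result ← Elect(p) in F[x,a]    // s rounds
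              κ ← κ + 4 − ⌈max(r, s)/2⌉       // s = 0 if F was not entered
              if result = win then return 0 else return 1
```

All other instructions are executed unchanged. The output of $P$ is obtained with Read.

### 4.1 Correctness

**Lemma 4.1.** *Every run of Algorithm 2 simulates a run of $P$.*

*Proof.* We assign each started instruction a time within the interval in which it ran, and order the instructions by these times. An instruction that does not access memory gets the time at which it is executed. A write finishes when it stores to $L[x]$, and gets that time.

The *lifetime* of a version lasts from its creation until the next store to $L[x]$, or until the end of the run. A read or TS *belongs* to the version that it loads from $L[x]$. If that version has a nonzero value, a finished instruction gets the time of its load, and its return value is correct.

Now consider a version with value 0. If its flag is never set, the only finished instructions belonging to it are reads that return 0. We place these at their loads.

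Otherwise let $\tau$ be the time at which the flag is first set. Every entrant loads $L[x]$ before $\tau$, and none finishes before $\tau$. Apply Lemma 3.2(1) to the elections $E[x,a,\cdot]$ and then to $F[x,a]$. It shows that at most one entrant returns 0, and that one does if all have finished. Define the *owner* to be the entrant that returned 0 if there is one, and any unfinished entrant otherwise.

Let $\tau'$ be the earlier of $\tau$ and the moment just before the lifetime ends. We assign times as follows.

- A read that returned 0 gets the time of its load, which precedes $\tau'$.
- The owner gets time $\tau'$.
- Every other finished instruction belonging to the version returned 1, and finished after $\tau$. It gets the later of its load and the moment just after $\tau'$.

All these times lie within the lifetime and within the interval of the instruction. In the resulting order the location holds 0 until the owner's TS, and holds 1 from then until the next write. Every return value is therefore correct.

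Finally, place all remaining unfinished instructions at the end. Each is the last started instruction of its thread and has returned nothing, so the result is a run of $P$. ∎

### 4.2 Work and Span

Fix a moment in a run. For an entrant $p$, let $\kappa_p$ be its credit on entry. Let $r_p\ge1$ and $s_p\ge0$ be the numbers of rounds it has entered so far in its two elections. We count an entrant as being in round 1 of its first election as soon as it finds the flag unset. Its *fee* is

$$f_p=\lceil \max(r_p,s_p)/2\rceil .$$

By Lemma 3.2(4), the entrant has executed $O(f_p)$ instructions.

The next lemma is the core of the analysis. Give a thread with credit $\kappa$ the weight $2^{-\kappa}$. Charging the fees can multiply the weight of a single entrant by a large factor, but it multiplies the total weight of the entrants by only a constant.

**Lemma 4.2.** *At every moment, the set $Q$ of entrants of any one version satisfies*

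$$\sum_{p\in Q}2^{-\kappa_p+f_p}\;\le\;10\sum_{p\in Q}2^{-\kappa_p}.$$

*Proof.* Let $Q'\subseteq Q$ be the entrants that have entered the final election. The left side is at most

$$\sum_{p\in Q}2^{-\kappa_p+\lceil r_p/2\rceil}+\sum_{p\in Q'}2^{-\kappa_p+\lceil s_p/2\rceil}.$$

For the first sum, consider the $m$ entrants with a given credit. If $\lceil r_p/2\rceil=u$, then $p$ has entered round $2u-1$. By Lemma 3.2(2), at most $m/4^{u-1}$ of them have done so. Their values $2^{\lceil r_p/2\rceil}$ therefore add up to at most

$$\sum_{u\ge1}2^u\,\frac{m}{4^{u-1}}=4m .$$

Summing over the credits bounds the first sum by $4\sum_{p\in Q}2^{-\kappa_p}$.

For the second sum, assume $Q'$ is nonempty and let $\kappa_0$ be its smallest credit. The credits in $Q'$ are distinct integers, so the member with the $j$-th smallest key has credit at least $\kappa_0+j-1$. By Lemma 3.2(3), it has $s_p\le j$. The second sum is thus at most

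$$\sum_{j\ge1}2^{-\kappa_0-(j-1)+\lceil j/2\rceil}=2^{-\kappa_0}\sum_{j\ge1}2^{1-\lfloor j/2\rfloor}=6\cdot2^{-\kappa_0}\le 6\sum_{p\in Q}2^{-\kappa_p}. \qquad\blacksquare$$

Define the *current credit* of a thread to be $\kappa_p+4-f_p$ while it is executing an entrant $p$, and $\kappa$ otherwise. A thread that has ended keeps its last credit.

**Lemma 4.3.** *At every moment the current credits $\kappa_t$ of the threads satisfy $\sum_t2^{-\kappa_t}\le1$. In particular, none is negative.*

*Proof.* The sum is initially 1. A fork replaces a term by two terms of half its size. The only other changes come from entrants, and the net change caused so far by an entrant $p$ is $2^{-\kappa_p-4+f_p}-2^{-\kappa_p}$. Hence

$$\sum_t2^{-\kappa_t}=1+\sum_{p}\left(2^{-\kappa_p-4+f_p}-2^{-\kappa_p}\right),$$

where $p$ ranges over all entrants so far. Group the entrants by version. By Lemma 4.2 and $10/16<1$, each group contributes at most 0. ∎

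*Proof of Theorem 1.2.* Correctness is Lemma 4.1. Let the simulated run have work $W$ and span $S$.

Every instruction other than an entrant takes $O(1)$ steps. For a version with $k$ entrants, Lemma 3.2(2) gives $\sum_p r_p\le2k$ and $\sum_p s_p\le2k$. These entrants take $O(k)$ steps in total, so the work is $O(W)$.

Along the path of any thread, a fork earns one credit and an entrant earns four. The path thus earns at most $4S$. By Lemma 4.3, the fees on the path add up to no more than it has earned, including the fee of an unfinished entrant. An entrant with fee $f$ takes $O(f)$ steps, so the path has length $O(S)$.

Finally, credits lie between 0 and $4S$, and node numbers are $O(\log W)$. All values and addresses therefore fit in $O(\log n)$ bits. ∎

## 5 Duels

It remains to implement duels with reads and writes. Algorithm 3 follows the idea of Tromp and Vitányi [17], in which a thread withdraws its preference before choosing a new one. We give a full analysis, because we need tail bounds that hold across many overlapping duels.

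The caller on port $i$ keeps a *preference* $x_i\in\{0,1\}$ for the winning port. It publishes this in a cell $R[i]$ that takes the values $\bot,0,1$ and $?$. The initial value $\bot$ is encoded by the zero word.

**Algorithm 3: Duel**

```
Duel(i):
 1  x ← i
 2  loop
 3      R[i] ← x
 4      if R[1−i] ≠ 1−x then return (win if x = i, else lose)    // check
 5      R[i] ← ?
 6      y ← R[1−i];  if y = ? then x ← coin else x ← y           // choice
```

A check *passes* if the call returns, and *fails* otherwise. Line 6 never reads $\bot$, since it follows a failed check. We treat Line 6 as one step, which can only reveal the coin to the scheduler sooner.

A caller is *pending* from a failed check until its next choice. A choice is *decisive* if the other caller is not pending. A decisive choice that reads $?$ is a *trial*. A trial is *good* if it leaves $x_0=x_1$, and *bad* otherwise. Given the history, each outcome has probability $1/2$.

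**Lemma 5.1.** *Algorithm 3 is a duel. It has at most one good trial, and during any trial both calls are in progress. If there have been $b$ bad trials, each caller has executed $O(1+b)$ instructions.*

*Proof.* Suppose both calls return, and let the first to pass a check have preference $x$. Its cell holds $x$ from then on, so the other caller can pass a check only with preference $x$. Exactly one of them therefore wins. A caller that loses has changed its preference, so it has failed a check and the other port has been called.

For the remaining claims, note that $R[i]\in\{\bot,?,x_i\}$ at all times, since $x_i$ changes only while $R[i]={?}$. A trial reads $?$, so the other call is in progress.

A decisive choice that is not a trial copies the other caller's preference. So after any decisive choice other than a bad trial, $x_0=x_1$ and neither caller is pending. Every later check then passes, and there are no more choices. Hence there is at most one good trial, and there are at most $b+1$ decisive choices.

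Now suppose that caller $i$ makes a choice that is not decisive, so that caller $1-i$ is pending. There are two cases.

- If $i$ read $?$, then $R[1-i]$ stays $?$ until $1-i$ makes its choice.
- Otherwise $i$ copied $x_{1-i}$, and $R[1-i]\in\{x_i,?\}$ until $1-i$ makes its choice.

In both cases $i$ cannot fail a check before $1-i$ chooses. The next choice, if there is one, is therefore made by $1-i$ and is decisive.

It follows that there are at most $2b+3$ choices in all. Every iteration of the loop except a caller's last contains a choice, which gives the bound. ∎

*Proof of Theorem 1.1.* Let $P'$ be the simulation of Theorem 1.2, with every duel implemented by Algorithm 3. Part 1 follows from Lemmas 4.1 and 5.1.

For part 2 we use Ville's inequality: a nonnegative martingale that starts at 1 ever reaches $z$ with probability at most $1/z$. We apply it to one martingale for the work and one for the span.

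Let $b$ and $g$ count the bad and good trials so far, over all duels, and set

$$Z=(3/2)^{b}\,2^{-g}.$$

Each trial multiplies $Z$ by $3/2$ or by $1/2$ with equal probability, so $Z$ is a martingale.

For a thread $t$, let $h_t$ count the forks on its path. Let $b_t$ and $g_t$ count the bad and good trials of the duels called on its path, including trials made by the opponent. A child inherits these counts from its parent. Summing over all threads, including those that have ended, set

$$Z'=\sum_t2^{-h_t}(3/2)^{b_t}\,2^{-g_t}.$$

A fork splits one term into two halves. A trial affects only the two threads inside that duel, and multiplies both of their terms by the same factor of mean 1. So $Z'$ is also a martingale.

Both start at 1. With probability at least $1-2^{-\lambda}$, both stay below $2^{\lambda+1}$ forever. Since $(3/2)^2>2$, we then have, at all times and for all $t$,

$$b\le2(g+\lambda+1),\qquad b_t\le2(h_t+g_t+\lambda+1).$$

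Each duel has at most one good trial, so Theorem 1.2 gives $g=O(W)$ and $h_t+g_t=O(S)$. By Theorem 1.2 and Lemma 5.1, the work of $P'$ is $O(W+b)=O(W+\lambda)$. Likewise the path of each thread $t$ has length $O(S+b_t)=O(S+\lambda)$. ∎

The bound on $Z$, together with Lemma 3.2, also gives a result that is independent of forking. For comparison, the $O(\log k)$ bound per caller in [4] gives $O(k\log k)$ in total.

**Corollary 5.2.** *There is a randomized wait-free leader election from reads and writes, for any number of callers with distinct keys, with the following guarantee. Against an adaptive scheduler, with probability at least $1-2^{-\lambda}$, the callers take $O(k+\lambda)$ steps in total, where $k$ is the number that actually call.*

## 6 Algorithms without Atomics

We now derive the bounds in Table 1. The first row is immediate from Theorem 1.1, for programs whose bounds hold under every schedule. It covers the evaluation of circuits.

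**Corollary 6.1.** *Consider a DAG with $N$ nodes, depth $D$, and in-degree and out-degree at most two. Suppose that the operation and the neighbors of each node can be computed in constant time. Then the DAG can be evaluated without atomics in $O(N)$ work and $O(D+\log N)$ span whp in $N$. In particular, the FFT takes $O(n\log n)$ work and $O(\log n)$ span whp.*

*Proof.* Fork a thread for every node, and let only those at the sources proceed. A thread that has evaluated a node forks one thread for each successor. If the successor has two predecessors, this thread performs a TS on the successor's flag, and evaluates the successor only if the TS returns 1.

Under every schedule this takes $O(N)$ work and $O(D+\log N)$ span, and Theorem 1.1 applies. The FFT circuit has $O(n\log n)$ nodes and depth $O(\log n)$. Its powers of the root of unity can be computed beforehand by a prefix product. ∎

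Randomized programs need one more step. A simulated TS can return 1 before it is settled which entrant owns the location. The order of the simulated run may therefore depend on coins that are tossed later. This is a known hazard of linearizable implementations [11], and we do not claim that every probabilistic guarantee survives it.

Two facts do hold. Every simulated run is a legal run for the coins that were tossed, and each coin is independent of everything that preceded it in the simulation. Call a bound for a phase of an algorithm *schedule-free* if the input of the phase is fixed before its coins are tossed, and if, with the stated probability over those coins, the bound holds under every schedule. By the two facts, schedule-free bounds carry over to the simulation.

The sorting and semisorting algorithms of [6] place elements in an array by probing random slots with TS. We show that this process has a schedule-free bound.

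**Lemma 6.2.** *Suppose each of $m$ elements has a sequence of independent uniform probes into an array of $M\ge32m$ free slots, and follows it until it claims a slot by TS. For every element $z$ and every $j\ge1$, the probability that some schedule makes the first $j$ probes of $z$ fail is at most $2^{-j}$.*

*Proof.* Take such a run and cut it just after the $j$-th failure of $z$, so that $z$ owns no slot. Let $V$ be the smallest set of elements that contains the owner of every slot at which $z$ or a member of $V$ has failed. Let $u=|V|$, and let $R$ be the total number of failed probes of $z$ and $V$. Then $R\ge j$ and $1\le u\le R$. All $R$ failed probes land in the $u$ slots hit by the successful probes of $V$.

We take a union bound over such witnesses. For given $R$ and $u$ there are at most $\binom mu$ choices of $V$. The number of ways to divide the remaining $R-j$ failures among its members is

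$$\binom{R-j+u-1}{u-1}\le4^R\,2^{-j}.$$

These choices determine which probes fail and which succeed. Conditioned on the successful probes, the failed ones all land in those slots with probability at most $(u/M)^R$. Also,

$$\binom mu\Big(\frac uM\Big)^R\le\Big(\frac{em}{M}\Big)^u\Big(\frac uM\Big)^{R-u}\le\Big(\frac e{32}\Big)^R .$$

Summing over $u\le R$ and over $R$ gives at most $2^{-j}\sum_{R\ge1}R\,(e/8)^R<2^{-j}$. ∎

**Corollary 6.3.** *The work and span bounds of [6] can be achieved in the binary fork-join model without TS, with work in expectation and span whp. In particular, list contraction, tree contraction, random permutation and semisorting take $O(n)$ work, sorting takes $O(n\log n)$ work, and all of them have $O(\log n)$ span.*

*Proof.* We use the algorithms and analyses of [6], which give these bounds with TS. It suffices to check that their probabilistic bounds are schedule-free. The algorithms for range minima and ordered sets are deterministic.

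In list contraction, tree contraction and the swapping phase of random permutation, the coins determine a dependence structure of depth $O(\log n)$ whp. Under every schedule the work is linear, and the span is proportional to $\log n$ plus that depth.

In sorting and semisorting, the only random events that involve the schedule concern placing elements by random probes. The analysis in [6] uses the fact that, in an array at most half full, an element fails $j$ probes with probability at most $2^{-j}$. Enlarge these arrays by a factor of 16. Lemma 6.2 then gives the same bound in schedule-free form. Each attempt at placement and each recursive call begins after a join, so its input is fixed before its coins are tossed. Random permutation uses semisorting to build its dependence structure, so that phase is covered as well.

Theorem 1.1 now removes TS from all of these algorithms. ∎
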